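\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\begin{document}

\begin{center}
\large\bf Birationally superrigid finite covers of the projective space\\
without regularity conditions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We show that a $d$-sheeted cover $V_{dl}\subset\PP(1^{M+1},l)$ of $\PP^M$ of index 1, where $d,l\geqslant 2$ and $M\geqslant 4$, is birationally superrigid whenever its singular points are quadratic of rank $\geqslant 5$. No condition of general position is needed, and the bound on the rank is optimal. We also show that for large $M$ the covers that are not superrigid lie in a closed subset of codimension at least $1.86^M$ in the parameter space.

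Bibliography: 20 titles.
\end{quote}

\noindent 14E05, 14E07, 14J45

\section*{Introduction}

{\bf 0.1. Statement of the main results.} The ground field is $\mathbb C$. Take integers $d,l\geqslant 2$ with $M=(d-1)l\geqslant 4$. Let $x_0,\dots,x_M,\xi$ be the coordinates on $\overline\PP=\PP(1^{M+1},l)$, and let $\cF$ be the affine space of polynomials
$$
F=\xi^d+P_1(x_*)\xi^{d-1}+\dots+P_d(x_*),
$$
where $P_i$ is a form of degree $il$. We write $V\in\cF$ for the hypersurface $V=\{F=0\}$. Forgetting $\xi$ gives a projection $\pi_\PP\colon\overline\PP\setminus\{(0:\dots:0:1)\}\to\PP^M$. Its restriction $\pi\colon V\to\PP^M$ is finite of degree $d$. Let $H$ be the pull back of the hyperplane class.

We call $V$ {\it primitive} if it is factorial and terminal, $\Pic V={\mathbb Z}H$ and $K_V=-H$. A primitive $V$ is {\it birationally superrigid} if every birational map from $V$ to the total space of a Mori fibre space is an isomorphism.

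Pukhlikov \cite{P19} proved superrigidity for $d\geqslant 5$, $M\geqslant 10$ under two assumptions: the singularities are quadratic of rank $\geqslant 7$, and certain regularity conditions hold at every point of $V$. He bounded the codimension of the excluded set from below by $\binom{M-4}{2}+1$. We remove the regularity conditions and lower the rank to its optimal value. Let $\cF_{\rm q}\subset\cF$ consist of all $V$ whose singular points, if any, are quadratic of rank $\geqslant 5$.

{\bf Theorem 0.1.} {\it {\rm (i)} Every $V\in\cF_{\rm q}$ is primitive.

{\rm (ii)} The set $\cF_{\rm q}$ is open, and its complement has codimension $\geqslant\binom{M-2}{2}+1$.

{\rm (iii)} Every $V\in\cF_{\rm q}$ is birationally superrigid.}

The singular locus may have codimension as small as 4. With rank 4 in place of 5 the theorem fails for every pair $(d,l)$, since $V$ need not even be $\mathbb Q$-factorial (Remark 1.1).

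Admitting singularities of high multiplicity, we get a much better estimate for the codimension. Let $C_j=\frac1{j+1}\binom{2j}{j}$ be the Catalan numbers.

{\bf Theorem 0.2.} {\it Let $k,m$ be positive integers such that $k+m\leqslant M$ and
\begin{equation}\label{km}
C_{M+1-k-m}>\binom{M+2}{k+1}.
\end{equation}
The set $\cF_{k,m}\subset\cF$ of Definition 1.1 has the following properties.

{\rm (i)} Every $V\in\cF_{k,m}$ is primitive.

{\rm (ii)} The set $\cF_{k,m}$ is open, and its complement has codimension at least
$$
\min\left\{\binom{dl+k-1}{k-1},\ \ 2\sum_{j=0}^m\binom Mj-M-1\right\}.
$$
For all sufficiently large $M$ one may take $k=\lfloor M/4\rfloor$, $m=\lfloor M/3\rfloor$, and then this number exceeds $1.86^M$.

{\rm (iii)} Every $V\in\cF_{k,m}$ is birationally superrigid.}

For instance, for $M=20$ the choice $(k,m)=(5,4)$ gives $12371$, against $121$ in \cite{P19}. As $\dim\cF<2^{3M+1}$, no estimate can grow faster than exponentially. We do not claim that the base $1.86$ is optimal.

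{\bf Corollary 0.1.} {\it Let $V$ be as in either theorem. Then $V$ is not rational, it is not birational to a Mori fibre space over a base of positive dimension, and $\mathop{\rm Bir}V=\mathop{\rm Aut}V$. If $V\in\cF_{\rm q}$, then $V$ is also K-stable.}

K-stability is shown in Subsection 4.4. The other claims follow from the definition of superrigidity.\vspace{0.2cm}

{\bf 0.2. The structure of the paper.} In \S 1 we prove two local inequalities, define $\cF_{k,m}$ and obtain part (i) of both theorems. Part (ii) is the subject of \S 2.

The main new step is in \S 3. The classical bounds for multiplicities of cycles on a hypersurface concern curves and surfaces that avoid the singular locus. They say very little when that locus has codimension 4. We prove bounds for {\it all} curves and surfaces on a hypersurface with quadratic singularities of rank $\geqslant 5$.

In \S 4 we combine these bounds with Nadel vanishing and exclude maximal singularities. Hypertangent divisors are not used.\vspace{0.2cm}

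{\bf 0.3. Historical remarks.} The study of general covers in $\cF$ was continued in \cite{P19b}, where their canonical thresholds were computed for almost all $(d,l)$. Zhuang \cite[Theorem 1.2]{Z2} proved a result that includes the superrigidity of non-singular $V\in\cF$ of sufficiently large dimension. For $d\leqslant 4$ the $4n^2$-inequality suffices (compare \cite[Remark 3.2]{P19}), so the substance of Theorem 0.1 is the case $d\geqslant 5$.

For ordinary Fano hypersurfaces, quadratic singularities of rank $\geqslant 5$ were treated by Eckl and Pukhlikov \cite{EP}, and those of rank $\geqslant 3$ by Pukhlikov \cite{P24}. Both papers impose conditions of general position and give quadratic estimates for the codimension. The theorems of de Fernex \cite{dF17} and of Liu and Zhuang \cite{LZ} need no regularity conditions, but require the singular locus to have large codimension.

Several of our tools are borrowed. Residual curves, and part (i) of Propositions 3.1 and 3.2, are due to Pukhlikov \cite{P02}. Proposition 1.1 is a version of the $4n^2$-inequality of \cite{EP} (see also \cite{P17}). Excluding maximal singularities by Nadel vanishing is the method of de Fernex \cite{dF16} and Zhuang \cite{Z1}, extended to singular points in \cite{LZ} and surveyed in \cite{Ko}. The proof of Theorem 0.2 (iii) follows the scheme of \cite{LZ}. Estimating colengths through initial monomials goes back to \cite{dFEM}.

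\section{Singularities of the covers}

Subsection 1.1 lists the standard facts that we use and relates $V$ to an ordinary hypersurface. Subsections 1.2 and 1.3 contain the local inequalities. In Subsection 1.4 we define $\cF_{k,m}$ and check that our varieties are primitive.\vspace{0.2cm}

{\bf 1.1. Preliminary remarks.} Let $Y$ be a normal Gorenstein variety. A {\it boundary} $\Delta$ is a formal combination, with non-negative real coefficients, of effective Cartier divisors and non-zero ideals. Valuations $v$ are divisorial, and $A(v)$ is the log discrepancy with respect to $Y$. The pair $(Y,\Delta)$ is log canonical (lc) at $o$ if $A(v)\geqslant v(\Delta)$ whenever the centre of $v$ contains $o$; it is klt if these inequalities are strict. A {\it non-canonical centre} is a centre of codimension $\geqslant 2$ of some $v=\ord_E$ with $A(v)<1+v(\Delta)$. We use the following facts.

(S1) {\it Inversion of adjunction} \cite{Kaw}. Let $R$ be a normal Cartier divisor such that $\Delta|_R$ is defined. Then $(Y,R+\Delta)$ is lc at $o\in R$ if and only if $(R,\Delta|_R)$ is. In particular, if $j\geqslant 1$ and $(Y,\Delta+j\fm_o)$ is not lc at $o$, then neither is $(R,\Delta|_R+(j-1)\fm_o)$.

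(S2) Log canonicity is an open condition in families of pointed pairs with non-singular ambient spaces. The lc and klt properties pass to a general member of a linear system, outside the base locus. See \cite[Section 9.5]{Laz}.

(S3) If $o$ is a non-singular point of a surface $Y$, the ideal $\fa=(g_1,g_2)$ is $\fm_o$-primary and $(Y,c\fa)$ is not lc at $o$, then $c^2\dim\cO_o/\fa>4$ \cite[Theorem 0.1]{dFEM}.

(S4) {\it Nadel vanishing} \cite[Section 9.4]{Laz}. Let $Y$ be projective, $H$ an ample Cartier divisor, and $\Delta=\sum c_i\fa_i$, where the sheaves $\fa_i(n_iH)$ are globally generated. The multiplier ideal ${\cal J}(\Delta)$ consists of the functions $g$ with $v(g)>v(\Delta)-A(v)$ for all $v$. For integers $j>\sum c_in_i$ one has $H^1(Y,{\cal J}(\Delta)\otimes\cO(K_Y+jH))=0$.

{\bf Lemma 1.1.} {\it Let $v=\ord_E$ have centre $B$ of dimension $b$, and let $o\in B$ be general. There is a valuation $v_o=\ord_{E_o}$ with centre $o$ such that $A(v_o)=A(v)+b$ and $v_o\geqslant v$ on $\cO_o$. In particular, if $B$ is a non-canonical centre of $(Y,\Delta)$, then $(Y,\Delta+(b+1)\fm_o)$ is not lc at $o$.}

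{\bf Proof.} Realize $E$ as a non-singular divisor on a resolution. A component of the fibre of $E\to B$ over $o$ is non-singular, has codimension $b+1$ in the resolution and lies in no other exceptional divisor. Blow it up. Q.E.D.

{\bf Lemma 1.2.} {\it Let $V\in\cF$ be normal and $B\subset V$ an irreducible subvariety. There are a normal hypersurface $X\subset\PP^{M+1}$ of degree $dl$ and a finite surjection $\sigma\colon X\to V$, \'etale over the generic point of $B$, such that $\sigma^*H$ is the hyperplane class and $\sigma(\Sing X)\subset\Sing V$. If $V\in\cF_{\rm q}$, the singular points of $X$ are quadratic of rank $\geqslant 5$.}

{\bf Proof.} For a general form $\gamma(x_*)$ of degree $l$ put $X=\{F(x_*,\gamma+t^l)=0\}$ and $\sigma(x_*:t)=(x_*:\gamma+t^l)$. This map is \'etale outside $\{t=0\}$, and it identifies $X\cap\{t=0\}$ with $V_\gamma=V\cap\{\xi=\gamma\}$. The latter is a general member of the very ample system $|lH|$. So it does not contain $B$ and is non-singular outside $\Sing V$.

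Let $V\in\cF_{\rm q}$, and stratify $\Sing V$ by non-singular subvarieties. At a singular point the tangent space of the stratum lies in the kernel of the quadratic part of the equation. The hypersurface $\{\xi=\gamma\}$ is transversal to the strata, so $V_\gamma$ has the same rank there as $V$. Finally, if a hyperplane section of $X$ has a quadratic point of rank $\geqslant 5$, then at this point $X$ is non-singular or quadratic of rank $\geqslant 5$. Q.E.D.\vspace{0.2cm}

{\bf 1.2. The $4n^2$-inequality.} We need it in the following form.

{\bf Proposition 1.1.} {\it Let $o\in Y$ be a non-singular point or a quadratic hypersurface singularity of rank $\geqslant 5$, and $r=\dim Y\geqslant 4$. Let $\fa=(g_1,g_2)\subset\fm_o$ define a subscheme $Z$ of codimension 2. If $(Y,c\fa+(r-3)\fm_o)$ is not lc at $o$, then $c^2\mult_oZ>4$.}

{\bf Proof.} Sections by $r-4$ general hyperplanes through $o$ preserve $\mult_oZ$ and the assumption on the point. By (S1) we may therefore take $r=4$. If $o$ is non-singular, cut twice more and use (S3).

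Otherwise $Y$ is given in analytic coordinates by $z_1z_2+z_3z_4=z_5^2$. The projectivized tangent cone of $Z$ is a curve on the corresponding quadric threefold. After a general orthogonal transformation it misses the line $\{z_1=z_3=z_5=0\}$. Then $(z_1,z_3)$ is a reduction of the maximal ideal of the Cohen--Macaulay ring $\cO_o/\fa$. Since $\widehat\cO_o/(z_1,z_3)={\mathbb C}[[z_2,z_4,z_5]]/(z_5^2)$, we get
$$
\mult_oZ=\dim\cO_o/(\fa,z_1,z_3)=2\dim\cO_o/(\fa,z_1,z_3,z_5).
$$
By (S1) the boundary $c\fa$ is not lc on $Y\cap\{z_1=0\}$. The map $(z_2,s,t)\mapsto(0,z_2,s^2,t^2,st)$ is a double cover of this threefold, \'etale in codimension 1. So the pull back of $c\fa$ is not lc at the origin, and by (S1) neither is its restriction to the plane $\{s=0\}$. That plane is a double cover of $\{z_1=z_3=z_5=0\}$, so the colength of $\fa$ on it equals $\mult_oZ$. Apply (S3). Q.E.D.\vspace{0.2cm}

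{\bf 1.3. Colengths of valuation ideals.} The next estimate applies to points of any multiplicity.

{\bf Proposition 1.2.} {\it Let $Y=\{f=0\}\subset\Aff^r$ be a normal hypersurface through the origin $o$. Suppose that for some linear subspace $U\ni o$ of codimension $e\geqslant 2$ we have $f|_U\neq0$ and $(U,\dv f|_U)$ is lc at $o$. Let $v$ be a valuation on $Y$ with centre $o$. Then there are real numbers
$$
a_0=v(\fm_o),\qquad a_1,\dots,a_{e-1}\geqslant v(\fm_o),\qquad \sum_{i=0}^{e-1} a_i=A(v),
$$
such that for every $\lambda$ the colength of the ideal $\{g\in\cO_{o,Y}\mid v(g)>\lambda\}$ is at least the number of $u\in{\mathbb Z}_{\geqslant0}^e$ with $a\cdot u\leqslant\lambda$. In particular, $A(v)\geqslant e\,v(\fm_o)$.}

{\bf Proof.} By (S2) we may take $U=\{w_0=\dots=w_{e-1}=0\}$ for general linear forms $w_i$, so that $v(w_i)=v(\fm_o)=a_0$. For a non-zero $g\in{\mathbb C}[w_0,\dots,w_{e-1}]$ let $\ini g$ be the lexicographically smallest exponent occurring in $g$. We claim that
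\begin{equation}\label{diag}
\ini g=(q,\dots,q),\ q\geqslant1\quad\Longrightarrow\quad v(g)\leqslant qA(v).
\end{equation}
Put $U_i=\{w_0=\dots=w_{i-1}=0\}$, $g_0=g$ and $g_{i+1}=(g_i/w_i^q)|_{U_{i+1}}$. Then $g_e$ is a non-zero constant. By (S1) and descending induction on $i$, all the pairs $(U_i,\dv f|_{U_i}+\frac1q\dv g_i)$ are lc at $o$. For $i=0$, adjunction shows that $(Y,\frac1q\dv g|_Y)$ is lc at $o$. This proves (\ref{diag}). Taking $g=\prod w_i$, we get $A(v)\geqslant ea_0$, so $s=A(v)-a_0>0$.

Let $K\subset\{0\}\times{\mathbb Q}^{e-1}={\mathbb Q}^{e-1}$ be the set of points $(\ini g)/\lambda$, where $w_0\nmid g$ and $\lambda$ is rational with $0<\lambda\leqslant v(g)$. Both $\ini$ and $v$ are additive on products. Hence $K$ is closed under rational convex combinations and under adding non-negative rational vectors. By (\ref{diag}), applied to $w_0^qg$, the set $K$ contains no point $(t,\dots,t)$ with $t<1/s$. Therefore $(1/s,\dots,1/s)$ is not an interior point of the closed convex set $\overline K\subset{\mathbb R}^{e-1}$.

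A separating hyperplane now gives $a_1,\dots,a_{e-1}\geqslant0$ with sum $s$ such that $\sum_{i\geqslant 1}a_iu_i\geqslant1$ on $K$. Thus $v(g)\leqslant a\cdot\ini g$ when $w_0\nmid g$, and hence for all $g\neq 0$. Taking $g=w_i$ shows that $a_i\geqslant a_0$. Moreover, any non-zero combination of the monomials $w^u$ with $a\cdot u\leqslant\lambda$ has value at most $\lambda$. So these monomials are independent modulo our ideal. Q.E.D.

At a non-singular point, or a quadratic point of rank $\geqslant2$, we can take for $U$ a general plane, because it cuts out a non-singular or nodal curve.\vspace{0.2cm}

{\bf 1.4. The sets $\cF_{k,m}$.} Near a point $o\in V$ we use the affine coordinates $z_i=x_i/x_0$, $y=\xi/x_0^l$. After a linear change of the $x_i$ and a substitution $\xi\mapsto\xi-\beta x_0^l$, the point $o$ is the origin. In this chart the $\pi_\PP$-preimage of a linear subspace through $\pi(o)$ is a linear subspace containing the $y$-axis.

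{\bf Definition 1.1.} The set $\cF_{k,m}$ consists of the $V\in\cF$ that satisfy two conditions:

(A1) $\dim\Sing V\leqslant k-2$, where $\dim\emptyset=-1$;

(A2) for every $o\in V$ there is an $m$-plane $\Pi\ni\pi(o)$ in $\PP^M$ such that $F$ does not vanish identically on $\pi_\PP^{-1}(\Pi)$ and cuts out on it a divisor that is lc at $o$.

Note that (\ref{km}) implies $M-k-m\geqslant3$, because $C_3=5<M+2$.

{\bf Proof of part (i) of Theorems 0.1 and 0.2.} If $V\in\cF_{\rm q}$, then at a singular point five partial derivatives of the equation have independent differentials. So in both theorems $\dim\Sing V\leqslant M-4$. By Grothendieck's theorem \cite{CL}, the affine cone $\{F=0\}\subset\Aff^{M+2}$ is factorial. Hence $V$ is factorial and $\Pic V={\mathbb Z}H$. Adjunction gives $K_V=-H$.

Let $v=\ord_E$ have centre of dimension $b$ inside $\Sing V$. Lemma 1.1 and Proposition 1.2 give $A(v)+b\geqslant e$. For $\cF_{\rm q}$ we have $e=M-1$ and $b\leqslant M-4$. For $\cF_{k,m}$ we have $e=M-m$ and $b\leqslant k-2$. In both cases $A(v)\geqslant3$, so $V$ is terminal. Q.E.D.

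{\bf Remark 1.1.} Take $F=x_0P+\xi Q$, where $P,Q$ are general of weighted degrees $dl-1$ and $(d-1)l$, and $Q$ is monic in $\xi$. By Bertini's theorem, $\Sing V$ is the non-empty transversal intersection $\{x_0=\xi=P=Q=0\}$. All its points are quadratic of rank 4, and the divisor $\{x_0=\xi=0\}$ is not $\mathbb Q$-Cartier at them. So the rank in Theorem 0.1 cannot be lowered.

\section{Codimension of the excluded sets}

Here we prove part (ii) of both theorems. Subsection 2.1 deals with the conditions imposed at a point, and Subsection 2.2 with the dimension of the singular locus.\vspace{0.2cm}

{\bf 2.1. The local conditions.} The pairs $(V,o)$, $o\in V$, at which the rank condition fails form a closed set. By (S2) the same is true for (A2). The universal hypersurface is proper over $\cF$, and $\dim\Sing V$ is upper semicontinuous. Hence $\cF_{\rm q}$ and $\cF_{k,m}$ are open.

Let $\overline\cF$ be the vector space of all polynomials of weighted degree $dl$. Fix $o$. The polynomials that vanish at $o$ and violate one of our local conditions there form a closed cone in $\overline\cF$. If its codimension is at least $c$, so is the codimension of its intersection with the affine hyperplane $\cF$. Letting $o$ vary, we obtain codimension at least $c-(M+1)$ in $\cF$.

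The space $\overline\cF$ maps onto the space of 2-jets at $o$. Being singular at $o$ imposes $M+2$ conditions. Quadratic forms of rank $\leqslant4$ in $M+1$ variables have codimension $\binom{M-2}2$. This proves Theorem 0.1 (ii).

For (A2), consider the span of the monomials $y^\varepsilon\prod_{i\in I}z_i$ with $\varepsilon\in\{0,1\}$ and $|I|\leqslant m$. As $l+m\leqslant dl$, this is a subspace of $\overline\cF$ of dimension $2\sum_{j\leqslant m}\binom Mj$. A non-zero element of it restricts to a non-zero polynomial on the preimage of some coordinate $m$-plane.

Now a non-zero polynomial $f$ of degree $\leqslant1$ in each variable always defines an lc pair at the origin. Indeed, write $f=wf_1+f_0$, where $f_0,f_1$ do not involve the variable $w$. By (S1), applied to $\{w=0\}$, the claim for $f$ follows from the claim for $f_0$ if $f_0\neq0$, and from that for $f_1$ otherwise. So our subspace meets the cone of polynomials violating (A2) at $o$ only in zero. Consequently (A2) fails in codimension at least $2\sum_{j\leqslant m}\binom Mj-M-1$.\vspace{0.2cm}

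{\bf 2.2. The dimension of the singular locus.} Let ${\cal B}$ be a component of the set where (A1) fails. Some irreducible variety of pairs $(F,o)$, with $o$ singular on $\{F=0\}$, dominates ${\cal B}$ with fibres of dimension $\geqslant k-1$. Let $S$ be a component of the fibre over a general $F\in{\cal B}$.

By generic smoothness, any $\dot F\in T_F{\cal B}$ lifts to a tangent vector at $(F,o)$, where $o\in S$ is general. Differentiating the equation $F(o)=0$ and using $dF(o)=0$, we get $\dot F|_S=0$. Choose $k$ linear forms in $x_*$ that are algebraically independent on the cone over $\pi(S)$. The forms of degree $dl$ in them make up a subspace of $T_F\cF$ that meets $T_F{\cal B}$ only in zero. Hence $\codim{\cal B}\geqslant\binom{dl+k-1}{k-1}$.

Finally, let $k=\lfloor M/4\rfloor$ and $m=\lfloor M/3\rfloor$. By Stirling's formula, the $M$-th roots of the two sides of (\ref{km}) tend to $4^{5/12}>1.78$ and $4\cdot3^{-3/4}<1.76$. The $M$-th roots of $\binom{M+k-1}{k-1}$ and $\binom Mm$ tend to $5^{5/4}/4>1.869$ and $3\cdot2^{-2/3}>1.88$. Since $dl>M$, Theorem 0.2 (ii) follows.

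\section{Multiplicities on singular hypersurfaces}

Throughout this section $X=\{\Phi=0\}\subset\PP^N$ is a normal hypersurface of degree $\delta\geqslant4$, and $N\geqslant5$. We say that $X$ satisfies (Q) if its singular points are quadratic of rank $\geqslant5$. Write
$$
\Phi(\lambda s+\tau p)=\sum_{j=0}^\delta\lambda^{\delta-j}\tau^j\Phi_j(s,p),
$$
where $\Phi_j$ has bidegree $(\delta-j,j)$. Under (Q), the quadratic form $\Phi_2(s,\cdot)$ has rank $\geqslant5$ for every $s\in\Sing X$. Divisors are treated in Subsection 3.1, and intersections of two divisors in Subsections 3.2 and 3.3.\vspace{0.2cm}

{\bf 3.1. Divisors.} Let $D$ be the divisor cut out on $X$ by a form $G$ of degree $n$.

{\bf Proposition 3.1.} {\it {\rm (i)} If an irreducible projective curve $C\subset X$ avoids $\Sing X$, then $\mult_CD\leqslant n$.

{\rm (ii)} If $X$ satisfies {\rm (Q)}, every non-canonical centre of $(X,\frac1nD)$ is a point.}

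We will twice use the following standard observation.

$(*)$ If $T$ is an effective divisor of bidegree $(j,j)$ on $\PP^1\times\PP^1$ and $j\leqslant n$, then $(\PP^1\times\PP^1,\frac1nT)$ is lc.

Indeed, for a fibre $R$ write $T=iR+T'$ with $R\not\subset T'$. Then $i\leqslant n$ and $T'\cdot R\leqslant n$, so (S1) applies.

{\bf Proof of the proposition.} {\it Step 1: reduction to a curve.} Assume (Q), and let $B$ be a non-canonical centre of positive dimension. If $B$ has codimension 2, then $\mult_BD>n$ and $B$ contains a projective curve avoiding $\Sing X$, against (i). Otherwise take a curve in $B$ through a general point, and use Lemma 1.1. So for both claims it is enough to rule out an irreducible curve $C$ whose general point $o$ satisfies one of the following:

(a) $C\cap\Sing X=\emptyset$ and $\mult_oD>n$;

(b) (Q) holds, $C\not\subset\Sing X$, and $(X,\frac1nD+(N-3)\fm_o)$ is not lc at $o$;

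(c) (Q) holds, $C\subset\Sing X$, and $(X,\frac1nD+(N-4)\fm_o)$ is not lc at $o$.

In each case $G\in\fm_o^{n+1}\subset\cO_{o,X}$. In case (b) this holds because the pair $(X,\frac1nD)$ is not lc on a general surface section through $o$. In case (c) it is not lc on a general three-dimensional section, which has an ordinary double point at $o$. Blow up this point. The exceptional quadric has discrepancy 1, and the strict transform of $D$ cuts out on it a divisor of bidegree $(j,j)$, where $j$ is the $\fm_o$-adic order of $G$. If $j\leqslant n$, then $(*)$ and (S1) would make the pair lc.

{\it Step 2: the residual curve.} Let $\widetilde C$ be the normalization of $C$, $h$ the hyperplane class on it, and $\mu=\mult_CX\in\{1,2\}$. Fix a general vector $p\in{\mathbb C}^{N+1}$. In the total space of $\cO_{\widetilde C}(h)$, with tautological section $\tau$, consider the curve
$$
R=\Big\{\sum_{j\geqslant\mu}\tau^{j-\mu}\Phi_j(s,p)=0\Big\}.
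$$
As $\Phi(p)\neq0$, it is finite over $\widetilde C$, and $(s,\tau)\mapsto s+\tau p$ maps it to $X$. A general line through $o$ meets $X$ in further points, and none of them is on $D$. So on the normalization of some component of $R$, both $G(s+\tau p)$ and $\tau^n$ are non-zero sections of the ample bundle $\cO(nh)$. To get a contradiction we show that
\begin{equation}\label{ord}
\ord G(s+\tau p)>n\ord\tau\quad\text{at every zero of }\tau.
\end{equation}

These zeros lie over the zeros $q\in\widetilde C$ of $\Phi_\mu(\cdot,p)$. If $\mu=2$, the divisor $\{\Phi_2=0\}\subset\widetilde C\times\PP^N$ is reduced and contains no fibre $\{q\}\times\PP^N$. Hence all the zeros $q$ are simple and are general points of the curve. If $\mu=1$, the same holds by Bertini's theorem, except for the points over $\Sing X$. At a simple general zero, $\tau$ is a local parameter on $R$, and (\ref{ord}) follows from Step 1.

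{\it Step 3: case (b), a point $q$ over $\Sing X$.} Let $t$ be a local parameter at $q$. In an affine chart let $f$ and $G$ be the equations of $X$ and $D$, and let $s(t)$ be our curve. Let $\nu\geqslant1$ be the order of vanishing of the gradient of $f$ along $s(t)$. Since $p$ is general, $\ord_q\Phi_1(\cdot,p)=\nu$ and $\Phi_2(q,p)\neq0$. So $t$ is a local parameter on $R$ at $(q,0)$, and $\ord\tau=\nu$. The image of this branch in $X$ has the form $s(t)+t^\nu w(t)$ with $w(t)$ regular. Also
$$
f(s(t)+t^\nu w)=t^{2\nu}\tilde f(t,w),\qquad\tilde f(0,w)=L(w)+Q(w),
$$
where $L\neq0$ is a linear form and $Q$ is a quadratic form of rank $\geqslant5$.

Consider the polynomials $G^*(t,z)\in\cO_q[z_1,\dots,z_N]$ congruent to $G(s(t)+z)$ modulo $f(s(t)+z)$. For each of them write
$$
G^*(t,t^\nu w)=t^e\widetilde G(t,w),\qquad P(w)=\widetilde G(0,w)\neq0.
$$
A monomial of degree $j$ in $z$ acquires the factor $t^{j\nu}$, so $\deg P\leqslant e/\nu$. If $e>n\nu$ for some $G^*$, then (\ref{ord}) holds. Suppose not, and choose $G^*$ with $e$ maximal. Then $\deg P\leqslant n$.

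The irreducible polynomial $L+Q$ does not divide $P$. Indeed, if $P=(L+Q)P_1$, then $t^{e-2\nu}P_1(z/t^\nu)\in\cO_q[z]$. Subtracting its product with $f(s(t)+z)$ from $G^*$ would increase $e$.

Let $U\subset{\mathbb C}^N$ be a general three-dimensional linear subspace. The projective closure of $\{L+Q=0\}\cap U$ is a non-singular quadric surface, on which $P$ is not identically zero. By $(*)$, the boundary $\frac1n\dv P$ is lc on it. By (S2), for general $t$ the boundary $\frac1n\dv\widetilde G(t,\cdot)$ is lc at the non-singular point $w=0$ of the surface $\{\tilde f(t,\cdot)=0\}\cap U$. But this surface is a section of $X$ by $N-3$ hyperplanes through $s(t)$, and the boundary is the restriction of $\frac1nD$. This contradicts (b) and (S1). Q.E.D.\vspace{0.2cm}

{\bf 3.2. Intersections of two divisors.} Let $Z\subset X$ be a subscheme of codimension 2, cut out by forms $G_1,G_2$ of degree $n$.

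{\bf Proposition 3.2.} {\it Let $\overline S\subset X$ be an irreducible projective surface.

{\rm (i)} If $\overline S$ avoids $\Sing X$, then $\mult_{\overline S}Z\leqslant n^2$.

{\rm (ii)} If $X$ satisfies {\rm (Q)}, then $\mult_{\overline S}Z\leqslant2n^2$.}

For the proof we blow up a moving point of $\overline S$ on the cone over $X$, and show that the class of the resulting family of cones over $Z$ comes from the ambient space. We use intersection theory \cite{Ful} with rational coefficients.

Put $\rho=\mult_{\overline S}Z$ and $\mu=\mult_{\overline S}X\in\{1,2\}$. Let $S\to\overline S$ be a resolution and $h$ the hyperplane class on $S$. Let $u$ be the hyperplane class of another copy of $\PP^N$, with coordinates $p$. Pull backs of classes are denoted by the same letters.

Let $W_0\to S\times\PP^N$ be the bundle of lines in $\cO(-h)\oplus\cO(-u)$, and $\cO(-\eta)$ its tautological bundle. The two projections give sections $\lambda$ of $\cO(\eta-h)$ and $\tau$ of $\cO(\eta-u)$. Their zero divisors $\Lambda$ and $E$ are disjoint copies of $S\times\PP^N$. The entries of $\lambda s+\tau p$ are sections of $\cO(\eta)$. We now define a variety $W$ of dimension $N+3$ and a Cartier divisor ${\cal X}\subset W$ of class $\chi$.

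{\it The case $\mu=2$.} Put $W=W_0$ and ${\cal X}=\{\Phi(\lambda s+\tau p)/\tau^2=0\}$. Then
\begin{equation}\label{chi2}
\chi=2u+(\delta-2)(h+\Lambda)=4u+(\delta-4)(h+\Lambda)+2E.
\end{equation}

{\it The case $\mu=1$.} Choose $S$ so that the partial derivatives of $\Phi$ generate the ideal of a divisor $\Gamma=\{\alpha=0\}$ with non-singular components $\Gamma_i$. This divisor lies over $\Sing X$; it may be non-reduced or zero. Then $\Phi_1=\alpha L(s,p)$, where the linear form $L(s,\cdot)$ is non-zero for every $s\in S$. The class $g=(\delta-1)h-\Gamma$ is base point free.

Let $W$ be the blow up of $W_0$ along the complete intersection $\{\alpha=\tau=0\}$, with exceptional Cartier divisor $\Theta=\{\theta=0\}$. Write $\alpha=\theta\alpha'$ and $\tau=\theta\tau'$. The Cartier divisors $\Gamma'=\{\alpha'=0\}$ and $E'=\{\tau'=0\}\cong E$ are disjoint. Define ${\cal X}$ by the vanishing of
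$$
\frac{\Phi(\lambda s+\tau p)}{\tau\theta}=\lambda^{\delta-1}\alpha'L+\tau'\sum_{j\geqslant2}\lambda^{\delta-j}\tau^{j-2}\Phi_j.
$$
Then $\Gamma=\Gamma'+\Theta$ and
\begin{equation}\label{chi1}
\chi=u+g+\Gamma'+(\delta-1)\Lambda=2u+(\delta-2)(h+\Lambda)+E'.
\end{equation}

In both cases let $\partial W=\{\tau=0\}\subset W$, taken with the reduced structure. Its components are non-singular.

{\bf Lemma 3.1.} {\it For each component $T$ of $\partial W$, the scheme ${\cal X}\cap T$ is a prime divisor on $T$. Every Weil divisor class on it is, with rational coefficients, the restriction of a divisor class on $T$.}

{\bf Proof.} Let $\mu=2$. Then ${\cal X}\cap E=\{\Phi_2=0\}$ is a family of quadrics of rank $\geqslant5$ over $S$. By Klein's theorem \cite[Exercise II.6.5]{Har}, every divisor on the generic fibre is equivalent to a rational multiple of $u$. All fibres are integral, so the vertical prime divisors are pull backs of curves on $S$.

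Let $\mu=1$. Then ${\cal X}\cap E'=\{L=0\}$ is a projective bundle over $S$, for which the claim is clear. Any other component $T$ is a $\PP^1$-bundle over $\Gamma_i\times\PP^N$ with fibre coordinates $(\alpha':\tau')$. The section $\lambda$ has no zeros on $T$, and
$$
{\cal X}\cap T=\{\lambda\alpha'L+\tau'\Phi_2=0\}.
$$
For $s\in\Gamma_i$ the form $\Phi_2(s,\cdot)$ has rank $\geqslant3$ on the hyperplane $\{L(s,\cdot)=0\}$. Hence $K=\{L=\Phi_2=0\}\subset\Gamma_i\times\PP^N$ is an irreducible complete intersection of codimension 2, and ${\cal X}\cap T$ is the blow up of $\Gamma_i\times\PP^N$ along $K$. So it is integral, and its class group is generated by pull backs and by the only exceptional prime divisor. The latter is the zero set of $\lambda L/\tau'=-\Phi_2/\alpha'$, which is a regular section of a line bundle restricted from $T$. Q.E.D.

The fibre $W_s$ over a general $s\in S$ is the blow up of $\PP^{N+1}$ at a point, with hyperplane class $\eta$ and exceptional divisor $E$. Over {\it every} $s$, the fibre of $W\setminus\partial W$ is $\PP^{N+1}$ minus a point. On that fibre the forms $\Phi,G_1,G_2$, evaluated at $\lambda s+\tau p$, define the cone over $Z$. The deleted point lies over $s$ and is not the vertex. So these forms define a complete intersection of dimension $N$ in $W\setminus\partial W$. Let ${\cal Z}$ be the closure of its cycle in $W$.

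{\bf Lemma 3.2.} {\it In the Chow group of $W$ we have ${\cal Z}=\chi\cdot\zeta$, where $\zeta=n^2\eta^2\cdot[W]+\zeta'$ and $\zeta'$ is an $(N+1)$-cycle supported on $\partial W$.}

{\bf Proof.} The class ${\cal Z}-n^2\eta^2\cdot[{\cal X}]$ vanishes on ${\cal X}\setminus\partial W$. By the localization sequence it is a sum of Weil divisors on the varieties ${\cal X}\cap T$. By Lemma 3.1 each summand has the form $\beta\cdot[{\cal X}\cap T]=\chi\cdot(\beta\cdot[T])$, where $\beta$ is a divisor class on $T$. Q.E.D.\vspace{0.2cm}

{\bf 3.3. Proof of Proposition 3.2.} For a quadratic expression $\varphi$ in Cartier classes on $W$ put
$$
\langle\varphi\rangle=\deg(\varphi\,u^{N-1}\zeta).
$$
We have $u^{N+1}=0$. Since $\Lambda$ is disjoint from $\partial W$, we also have $\Lambda\cdot\zeta=n^2u^2\cdot[\Lambda]$. Hence
\begin{equation}\label{zero}
\langle u^2\rangle=0,\qquad\langle\Lambda\beta\rangle=0\quad\text{for every }\beta.
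\end{equation}
The cycle ${\cal Z}$ is effective and has no component in $\partial W$. By Lemma 3.2,
\begin{equation}\label{pos}
\langle\chi\beta\rangle\geqslant0\quad\text{if $\beta$ is nef, or effective and supported on }\partial W.
\end{equation}

The restriction of $\zeta$ to a general fibre $W_s$ equals $\zeta_s=n^2\eta^2+cE^2$ for some $c$. On $E\cap W_s\cong\PP^N$ we have $\eta=0$, $E=-u$ and $\chi=\mu u$. The restriction of ${\cal Z}$ is the strict transform of a cone that has multiplicity $\rho$ at the blown up point. So $\rho=\deg(Eu^{N-3}\chi\zeta_s)=\mu c$. A product of classes $\beta_1,\beta_2\in\Pic S$ is represented by a combination of general points. Therefore
\begin{equation}\label{fibre}
\langle\beta_1\beta_2\rangle=\Big(n^2-\frac\rho\mu\Big)(\beta_1\cdot\beta_2),\qquad
\deg(\beta_1\beta_2Eu^{N-2}\zeta)=\frac\rho\mu\,(\beta_1\cdot\beta_2),
\end{equation}
where $(\beta_1\cdot\beta_2)$ is the intersection number on $S$. For $\mu=1$ the second formula also holds with $E'$ in place of $E$, as these divisors agree on a general fibre.

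{\it Let $\mu=2$.} By (\ref{chi2}), (\ref{zero}) and (\ref{pos}),
$$
(\delta-2)^2\langle h^2\rangle=\langle(\chi-2u)^2\rangle=\langle\chi(\chi-4u)\rangle=\langle\chi((\delta-4)h+2E)\rangle\geqslant0.
$$
Now (\ref{fibre}) gives $\rho\leqslant2n^2$.

{\it Let $\mu=1$.} Consider the nef class $\kappa=g+\frac{\delta-2}2h$. We compute modulo $\Lambda$, using (\ref{chi1}) and $\Gamma'E'=0$:
$$
(\chi-u)^2=g(g+\Gamma')+\Gamma'\Big(\frac\chi2+\frac{\chi-2u}2\Big)=g^2+\kappa\Gamma'+\frac12\chi\Gamma'.
$$
On the other hand, $(\chi-u)^2=\chi((\delta-2)h+E')+u^2$. Substituting $\Gamma'=(\delta-1)h-g-\Theta$ into the term $\frac12\chi\Gamma'$, we obtain from (\ref{zero}) and (\ref{pos})
\begin{equation}\label{main}
\langle g^2\rangle+\langle\kappa\Gamma'\rangle=\Big\langle\chi\Big(\frac{\delta-3}2h+\frac12g+\frac12\Theta+E'\Big)\Big\rangle\geqslant0.
\end{equation}

Next, $\deg(\kappa\Theta u^{N-2}{\cal Z})\geqslant0$. Put ${\cal Z}=\chi\zeta$ here, with the second expression for $\chi$ in (\ref{chi1}). We have $\Theta\Lambda=0$ and $\Theta E'=\Gamma E'$. Also $\kappa h\Theta=0$, because $\Theta$ lies over a curve in $S$. By (\ref{fibre}) the inequality becomes
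$$
2\langle\kappa\Theta\rangle+\rho\,(\kappa\cdot\Gamma)\geqslant0.
$$
Since $\langle\kappa\Gamma'\rangle=(n^2-\rho)(\kappa\cdot\Gamma)-\langle\kappa\Theta\rangle$, the inequality (\ref{main}) now implies
$$
(n^2-\rho)(g\cdot g)+\Big(n^2-\frac\rho2\Big)(\kappa\cdot\Gamma)\geqslant0.
$$
The numbers $(g\cdot g)$ and $(\kappa\cdot\Gamma)$ are non-negative. They are not both zero, because
$$
0<(\delta-1)^2(h\cdot h)=(g\cdot g)+(g\cdot\Gamma)+(\delta-1)(h\cdot\Gamma).
$$
So $\rho\leqslant2n^2$. In the situation of (i) we have $\Gamma=0$, and so $\rho\leqslant n^2$. Q.E.D.

By Lemma 1.2, Propositions 3.1 and 3.2 hold as well for a normal $V\in\cF$ and divisors in $|nH|$, with (Q) replaced by $V\in\cF_{\rm q}$. Indeed, multiplicities and non-canonical centres are preserved by a map that is \'etale over the generic point of the subvariety in question.

\section{Birational superrigidity}

In Subsection 4.1 we derive an upper bound for a colength from a mobile linear system. In Subsections 4.2 and 4.3 we show that, in the presence of a maximal singularity, it contradicts Proposition 1.2. Subsection 4.4 is about K-stability.\vspace{0.2cm}

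{\bf 4.1. Maximal singularities.} Let $V$ be as in Theorem 0.1 or 0.2, and suppose that it is not superrigid. By the Noether--Fano inequality \cite[Chapter 2]{P13}, there is a mobile system $\Sigma\subset|nH|$ such that $(V,\frac1n\Sigma)$ is not canonical. Let $\fa$ be the ideal of $Z=D_1\cap D_2$ for general $D_1,D_2\in\Sigma$, and put $\Delta=\frac1n\fa$. Then $(V,\Delta)$ has a non-canonical centre $B$, which is also a non-canonical centre of $(V,\frac1nD_1)$.

Fix a general point $o\in B$. Let $Y$ be the intersection of $k$ general members of $|H|$ through $o$, where $k=1$ in the case of Theorem 0.1. The members of $|H|$ through $o$ have the finite base locus $\pi^{-1}(\pi(o))$. By Bertini's theorem, $Y$ and the intermediate sections are normal, and $K_Y=(k-1)H$. The variety $Y$ is a hypersurface in $\PP(1^{M+1-k},l)$, so a count of monomials gives
\begin{equation}\label{h0}
h^0(Y,(k+1)H)\leqslant\binom{M+2}{k+1}.
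\end{equation}
We keep the symbol $\Delta$ for $\Delta|_Y$.

{\bf Lemma 4.1.} {\it Let $c,t\geqslant0$ and $c+t<2$. Suppose that $(Y,c\Delta)$ is klt outside a finite set. Then for any valuation $v$ on $Y$ with centre $o$ the ideal
$$
\{g\in\cO_{o,Y}\mid v(g)>c\,v(\Delta)+t\,v(\fm_o)-A(v)\}
$$
has colength at most $h^0(Y,(k+1)H)$.}

{\bf Proof.} Let ${\mathfrak b}\subset\fm_o$ be the pull back to $Y$ of the ideal of $\pi(o)$. The multiplier ideal ${\cal J}={\cal J}(c\Delta+t{\mathfrak b})$ defines a finite subscheme, and its stalk at $o$ lies in our ideal. By (S4), the map $H^0(Y,K_Y+2H)\to\cO_Y/{\cal J}$ is onto. Q.E.D.\vspace{0.2cm}

{\bf 4.2. Proof of Theorem 0.1 (iii).} By Proposition 3.1, $B$ is the point $o$, so $(V,\Delta+\fm_o)$ is not lc at $o$. Proposition 1.1 gives $\mult_oZ>4n^2$. Intersecting $Z$ with general members of $|H|$ through $o$, we see that $\mult_oZ\leqslant dn^2$, and likewise $\mult_o(Z\cap Y)\leqslant dn^2$. Thus $d\geqslant5$ and $M\geqslant8$.

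The point $o\in Y$ is non-singular or quadratic of rank $\geqslant5$. Indeed, $Y$ is cut out by a general linear form in $z_1,\dots,z_M$, so it is non-singular at $o$ if $V$ is. On a hyperplane the rank drops by at most 2. If the rank is 5 or 6, the kernel of the quadratic form has dimension $\geqslant3$. Then our hyperplane does not contain the kernel, and the rank does not drop.

By Proposition 3.2, the closed set of points at which $Z$ has multiplicity $>2n^2$ has dimension at most 1. Outside it, $(V,\sqrt2\Delta)$ is lc by Proposition 1.1, so $(V,\frac75\Delta)$ is klt. By (S2), the pair $(Y,\frac75\Delta)$ is klt outside a finite set. By (S1), however, $(Y,\Delta)$ is not lc at $o$. So there is a valuation $v$ on $Y$ with centre $o$ and $v(\Delta)>A(v)$.

Rescale $v$ so that $v(\fm_o)=1$, and put $s=A(v)-1$ and $r=M-3$. Proposition 1.2, with a general plane as $U$, gives weights
$$
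a_0=1,\qquad a_1\geqslant\dots\geqslant a_r>0,\qquad a_1+\dots+a_r=s,
$$
where we have reordered the last $r$ of them. Give the variable $w_i$ the weight $a_i$, and let ${\cal N}$ be the number of monomials in $w_0,\dots,w_r$ of weight at most $1+\frac25s=\frac25A(v)+\frac35$. Lemma 4.1, with $c=\frac75$ and $t$ slightly less than $\frac35$, shows that
\begin{equation}\label{count}
{\cal N}\leqslant h^0(Y,2H).
\end{equation}

Call a monomial $w_{i_1}\cdots w_{i_q}$, where $1\leqslant i_1\leqslant\dots\leqslant i_q\leqslant r$, {\it light} if $i_j\geqslant\frac52j$ for all $j$. With $a_{r+1}=0$, its weight is
$$
\sum_{i=1}^r(a_i-a_{i+1})\,\#\{j\mid i_j\leqslant i\}\leqslant\frac25\sum_{i=1}^ri(a_i-a_{i+1})=\frac25s.
$$
So both a light monomial and its product with $w_0$ are counted in ${\cal N}$. The numbers of light monomials of degrees $0,1,2$ are
$$
1,\qquad r-2,\qquad\binom{r-1}2-3.
$$

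{\it The case $M\geqslant11$.} Here $r\geqslant8$, so a light quadratic monomial remains light after multiplication by $w_r$. This gives at least $(r-1)^2-6$ light monomials. Hence
$$
{\cal N}-\binom{M+2}2\geqslant2(r-1)^2-12-\binom{r+5}2=\frac{3r^2-17r-40}2>0,
$$
which contradicts (\ref{h0}) and (\ref{count}).

{\it The case $M\leqslant10$.} Then $(d,l)=(5,2)$ or $(6,2)$, and $h^0(Y,2H)=\binom{M+1}2+1$ equals $37$ or $56$. By Proposition 1.1 the pair $(Y,\frac2{\sqrt d}\Delta+(M-4)\fm_o)$ is lc at $o$. Since $v(\Delta)>A(v)$, we get
$$
\Big(1-\frac2{\sqrt d}\Big)A(v)\geqslant M-4.
$$
So $s>36$ for $d=5$, and $s>30$ for $d=6$. As $a_i\leqslant s/i$, the monomials $w_0^j$, $w_0^jw_3$, $w_0^jw_4$, $w_0^jw_5$ with $j\geqslant2$ contribute to ${\cal N}$ at least
$$
\lfloor2s/5\rfloor+\lfloor s/15\rfloor+\lfloor3s/20\rfloor+\lfloor s/5\rfloor
$$
further elements. For $d=5$ we obtain ${\cal N}\geqslant2\cdot7+28=42>37$. For $d=6$ we obtain ${\cal N}\geqslant2\cdot18+24=60>56$. Both contradict (\ref{count}), and Theorem 0.1 is proved.

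{\bf Remark 4.1.} The assumption $l\geqslant2$ mattered only for $M\leqslant10$. So the proof also shows that for $M\geqslant11$ every hypersurface of degree $M+1$ in $\PP^{M+1}$ with at most quadratic singularities of rank $\geqslant5$ is birationally superrigid. In this range the regularity conditions of \cite{EP} are therefore unnecessary.\vspace{0.2cm}

{\bf 4.3. Proof of Theorem 0.2 (iii).} If $\dim B\geqslant k$, then by (A1) we have $\mult_BD_1>n$, and $B$ contains a projective curve avoiding $\Sing V$. This contradicts Proposition 3.1 (i). So $\dim B\leqslant k-1$. By Lemma 1.1 and (S1), the pair $(Y,\Delta)$ is not lc at $o$.

Similarly, every subvariety of dimension $\geqslant k+1$ contains a projective surface avoiding $\Sing V$. By Proposition 3.2 (i), outside a closed set of dimension $\leqslant k$ the variety $V$ is non-singular and $Z$ has multiplicity $\leqslant n^2$. There $(V,2\Delta)$ is lc by Proposition 1.1. Hence $(Y,c\Delta)$ is klt outside a finite set for every $c<2$. It follows that some valuation $v$ on $Y$ with centre $o$ satisfies $v(\Delta)>A(v)$.

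Apply Lemma 4.1 with $t=0$ and $c$ close to 2. Together with (\ref{h0}), it bounds the colength of $\{g\mid v(g)>A(v)\}$ from above by $\binom{M+2}{k+1}$.

By (S2), the condition (A2) holds for a general $m$-plane through $\pi(o)$, hence for some $m$-plane inside $\pi(Y)$. So Proposition 1.2 applies to $Y$ with $e=M-k-m$. Relabel the weights as $a_1\geqslant\dots\geqslant a_e$. If $u\in{\mathbb Z}^e_{\geqslant0}$ satisfies $u_1+\dots+u_j\leqslant j$ for all $j$, then summation by parts gives $a\cdot u\leqslant\sum a_i=A(v)$. There are exactly $C_{e+1}$ such vectors, so the colength is at least $C_{e+1}$. This contradicts (\ref{km}), and Theorem 0.2 is proved.\vspace{0.2cm}

{\bf 4.4. K-stability.} Let $V\in\cF_{\rm q}$ and $D\in|nH|$. Since $\Pic V={\mathbb Z}H$, the coefficients of $D$ are at most $n$. By Proposition 3.1, the pair $(V,\frac1nD)$ is then lc outside a finite set. For $c<1$, (S4) gives $H^1(V,{\cal J}(\frac cnD))=0$, so this multiplier ideal has colength at most 1. Hence any valuation $v$ whose centre is a point $o$ satisfies $v(\fm_o)>\frac cnv(D)-A(v)$. Letting $c\to1$ and using Proposition 1.2, we get
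$$
\frac1nv(D)\leqslant A(v)+v(\fm_o)\leqslant\frac M{M-1}A(v).
$$
So the global log canonical threshold of $V$ is at least $\frac{M-1}M$. By Stibitz and Zhuang \cite[Theorem 1.2]{SZ}, a birationally superrigid Fano variety with threshold $>\frac12$ is K-stable. This finishes the proof of Corollary 0.1.

\end{document}
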